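\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\R}{\mathbb R}
\newcommand{\Ra}{\mathcal R}
\newcommand{\dd}{\,\mathrm d}

\title[Dimension raising and the Blaschke--Lebesgue problem]
{Dimension raising does not solve the higher-dimensional Blaschke--Lebesgue problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A construction of Lachand-Robert and Oudet turns a body of constant width in $\R^d$ into one in $\R^{d+1}$. It takes a segment to the Reuleaux triangle, and the Reuleaux triangle to a Meissner body. Duan and Zhang conjectured that continuing in this way gives a body of least volume in every dimension. We disprove this conjecture: for $n=4$ and for every $n\ge7$, the $n$-dimensional body is not even a local minimizer. The obstruction is a first-order balance law for sharp ridges, which fails in one direction for $n=4$ and in the other for $n\ge7$.

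We also find the exponential rate of the volume. From any initial body, iterated raising gives bodies whose volume relative to the ball of the same width is
\[
 r_0^{\,n}\exp\bigl(O(\sqrt{n\log n})\bigr),\qquad r_0=0.8907\ldots.
\]
Here $r_0$ is the constant of Arman, Bondarenko, Nazarov, Prymak, and Radchenko. Thus the raising construction of 2007 already produces exponentially small bodies of constant width, at the best known rate.
\end{abstract}
\maketitle

\section{Introduction}
Let $\mathcal K_n$ be the family of convex bodies of constant width one in $\R^n$, with the Hausdorff metric. The Blaschke--Lebesgue problem is to minimize volume on $\mathcal K_n$. For $K\in\mathcal K_d$ put
\[
 F_K(x)=\max_{y\in K}|x-y|^2,
\]
and define two subsets of $\R^d\times\R$ by
\begin{align*}
 K^+&=\{(x,s):s\ge0,\ F_K(x)+s^2\le1\},\\
 K^-&=\{(x,s):s<0,\ |(x,s)-z|\le1\text{ for all }z\in K^+\}.
\end{align*}
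Lachand-Robert and Oudet \cite{LO} proved that the \emph{raised body} $\Ra K=K^+\cup K^-$ belongs to $\mathcal K_{d+1}$ and meets the hyperplane $s=0$ in $K$.

\subsection{Historical context}
In the plane the minimizer is the Reuleaux triangle, by the theorem of Blaschke and Lebesgue. In dimension three, Bonnesen and Fenchel \cite{BF} proposed the two Meissner bodies, of volume $0.41986\ldots$. The lower bound has recently been raised to $4\pi/33$ by Nishioka \cite{Nishioka}, and to $0.41275$ by Jiang \cite{Jiang}, who builds on work of Hyra. According to \cite{MW}, a proof of the Meissner conjecture has been announced by Liu. We do not use these results.

Much less is known for $n\ge4$. Schramm \cite{Schramm} proved that the volume relative to the ball of the same width is at least $(\sqrt3-1)^n$, and asked whether it can be exponentially small. Arman, Bondarenko, Nazarov, Prymak, and Radchenko \cite{ABNPR} showed that it can. Their examples have exponential rate
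\begin{equation}\label{eq:r0}
 r_0=\max\Bigl\{(v^{2/3}+w^{2/3})^{3/2}:v,w\ge0,\ v^2+(w+1/\sqrt2)^2\le1\Bigr\}=0.8907\ldots.
\end{equation}
Four of these authors then constructed examples with simplex symmetry, and suggested comparing their volumes with those of the raised Meissner bodies \cite{ABPR}.

Raising a segment gives the Reuleaux triangle, and raising that gives a Meissner body. The raised bodies are therefore natural candidates in all dimensions. Duan and Zhang \cite{DZ} extended a necessary condition of Anciaux and Guilfoyle \cite{AG} to $\R^n$ and checked that raised bodies satisfy it. They conjectured that the sequence obtained from a segment consists of minimizers.

Our first theorem shows that this is false.

\begin{theorem}[Main theorem]\label{thm:main}
Let $L_3$ be either Meissner body of width one, and put $L_{n+1}=\Ra L_n$. If $n=4$ or $n\ge7$, then every neighborhood of $L_n$ in $\mathcal K_n$ contains a body of strictly smaller volume.
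\end{theorem}

The second shows that, on the exponential scale, these bodies are nevertheless as small as any known. Write $B^n$ for the unit ball.

\begin{theorem}[Exponential rate]\label{thm:rate}
Let $K_m\in\mathcal K_m$ be arbitrary, and put $K_{n+1}=\Ra K_n$. Then
\begin{equation}\label{eq:rate}
 \boxed{\frac{\Vol(K_n)}{\Vol(\frac12B^n)}=r_0^{\,n}\exp\bigl(O(\sqrt{n\log n})\bigr),}
\end{equation}
with an implied constant depending only on $m$.
\end{theorem}

We do not determine the minimizers in any dimension $n\ge4$, nor whether $r_0$ is the optimal rate. Theorem~\ref{thm:main} leaves $n=5,6$ undecided.

\subsection{The proof at a glance}
Two unit spheres with centers at distance one meet in a sphere of radius $\sqrt3/2$, which we call their \emph{rim}. The body $L_{n-1}$ has a sharp ridge on such a rim. We move part of this ridge vertically, out of the hyperplane containing $L_{n-1}$. To first order, an upward move adds a volume $U$ to the upper half of $L_n$ and removes a volume $D$ from the lower half. Both numbers are explicit integrals.

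\paragraph{Dimension four.}
The ridge is a circular arc and can be moved in either direction. We find $D<U$, so lowering it decreases the volume.

\paragraph{Dimension at least seven.}
The ridge contains a spherical cap whose radius is of order $1/n$. For this cap $D/U$ is at least $6^n$ divided by a polynomial, and exceeds one from $n=7$ on. Lifting the cap decreases the volume.

\paragraph{The exponential rate.}
Repeated raising drives the circumradius to $1/\sqrt2$. A convexity argument then places a spherical sector of an orthant inside $K_n$. This traps $K_n$ between two bodies close to the example of \cite{ABNPR}.

\subsection{Exact constants and scope}
Theorem~\ref{thm:main} rests on two numerical comparisons, \eqref{eq:four} and \eqref{eq:seven}, both done by hand. Besides the theorem of Lachand-Robert and Oudet, we use Jung's inequality, the first variation of volume under Minkowski addition, and the fact that a set of diameter at most $w$ lies in a body of constant width $w$. These are in \cite{MMO,Schneider}.

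\subsection{Organization}
Section~\ref{sec:balance} states the balance law. Section~\ref{sec:test} gives a general first-order test for minimality, and Section~\ref{sec:vertical} applies it to raised bodies and proves the law. Section~\ref{sec:arith} deduces Theorem~\ref{thm:main}. Section~\ref{sec:rate} proves Theorem~\ref{thm:rate} and is independent of the preceding arguments.

\section{The rim balance law}\label{sec:balance}
Let $k\ge2$, and write points of $\R^{k+1}$ as $(\zeta,\eta)\in\R\times\R^k$. Put
\[
 p_\pm=(\pm\tfrac12,0),\qquad b=\frac{\sqrt3}2,\qquad \Sigma=\{(0,\eta):|\eta|=b\}.
\]
Thus $\Sigma$ is the rim of the unit spheres about $p_\pm$. We abbreviate $(0,b\omega)$ to $b\omega$. For $0<c<1$ let
\[
 \Omega=\{\omega\in\mathbb S^{k-1}:\omega_1\ge c\},\qquad
 t(\zeta)=\sqrt{1-\zeta^2}-b,\qquad
 \Lambda(\lambda)=\frac2{\sqrt{1+3\lambda^2}},
\]
and define
\begin{align}
 U&=\frac1k\int_{-1/2}^{1/2}t(\zeta)^k\dd\zeta\int_\Omega(\omega_1-c)\dd\omega,\label{eq:U}\\
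 D&=\frac{b^k}4\int_\Omega\int_0^1(\lambda\omega_1-c)_+\,
 \lambda^{k-1}\Lambda^{k+2}(\Lambda-1)\dd\lambda\dd\omega.\label{eq:D}
\end{align}

\begin{theorem}[Rim balance]\label{thm:balance}
Let $K\in\mathcal K_{k+1}$ contain $p_+$, $p_-$, and the cap $b\Omega$. Suppose that $\Ra K$ is a local minimizer of volume in $\mathcal K_{k+2}$. Then
\[
 U\ge D.
\]
If moreover $K\cap\Sigma=b\Omega$, then $U=D$.
\end{theorem}

\section{Constant width and a first-order test}\label{sec:test}
A body $Q\in\mathcal K_n$ is strictly convex and equals $\{F_Q\le1\}$. A unit vector $u$ is an outer normal at $x\in\partial Q$ if and only if $x-u\in Q$. We call $x-u$ an \emph{opposite point} of $x$. Almost every boundary point has a single outer normal $u(x)$, and hence a single opposite point. We write $\dd S$ for surface measure, $S(Q)$ for surface area, and $h_Q$ for the support function.

The following test allows one point to be given several velocities.

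\begin{lemma}\label{lem:test}
Let $Q$ be a local minimizer of volume in $\mathcal K_n$. Let $\tau\ge0$, and let $\Gamma\subset Q\times\R^n$ be a compact set such that
\begin{equation}\label{eq:admissible}
 \langle\xi-\xi',y-y'\rangle\le\tau
 \quad\text{whenever }(y,\xi),(y',\xi')\in\Gamma\text{ and }|y-y'|=1.
\end{equation}
If $\xi(x)$ is measurable and $(x-u(x),\xi(x))\in\Gamma$ for almost every $x\in\partial Q$, then
\[
 \int_{\partial Q}\langle\xi(x),u(x)\rangle\dd S\ge-\tau S(Q).
\]
\end{lemma}

\begin{proof}
Put $X_\varepsilon=\{y+\varepsilon\xi:(y,\xi)\in\Gamma\}$. We claim that its diameter is at most
\[
 w_\varepsilon=1+\varepsilon\tau+o(\varepsilon)\qquad(\varepsilon\downarrow0),
\]
where we take $w_\varepsilon\ge1$. Otherwise, along a sequence $\varepsilon\to0$, there would be pairs in $\Gamma$ with $|y-y'|\to1$ and $\langle\xi-\xi',y-y'\rangle$ bounded below by a number larger than $\tau$. A limit pair would violate \eqref{eq:admissible}.

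Choose a body $P\supset X_\varepsilon$ of constant width $w_\varepsilon$. For almost every $x$, with $u=u(x)$,
\[
 h_P(u)=w_\varepsilon-h_P(-u)
 \le w_\varepsilon+\langle x-u+\varepsilon\xi(x),u\rangle
 =h_Q(u)+(w_\varepsilon-1)+\varepsilon\langle\xi(x),u\rangle.
\]
The bodies $(1-\theta)Q+\theta P/w_\varepsilon$ belong to $\mathcal K_n$, so their volume has nonnegative derivative at $\theta=0$. This says
\[
 \int_{\partial Q}h_P(u)\dd S\ge w_\varepsilon\,n\Vol(Q)\ge n\Vol(Q)=\int_{\partial Q}h_Q(u)\dd S.
\]
Hence $\varepsilon\int\langle\xi,u\rangle\dd S\ge-(w_\varepsilon-1)S(Q)$. Divide by $\varepsilon$ and let $\varepsilon\to0$.
\end{proof}

\section{Vertical displacements of a raised body}\label{sec:vertical}
Fix $K\in\mathcal K_d$, and write $F=F_K$ and $Q=\Ra K$. Identify $K$ with $K\times\{0\}$. Let $e$ be the last coordinate vector, and call the last coordinate the \emph{height}. The upper boundary of $Q$ is
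\[
 T=\bigl\{\bigl(x,\sqrt{1-F(x)}\bigr):x\in K\bigr\}.
\]
For $z\in T$ define the contact set
\[
 C(z)=\{y\in K:|z-y|=1\}.
\]
If $z=(z',s)$, this is the set of points of $K$ farthest from $z'$.

\subsection{Diameters of the raised body}
\begin{lemma}\label{lem:diameters}
\leavevmode
\begin{enumerate}
\item[(a)] If two points of $T$ are at distance one, at least one of them has height zero.
\item[(b)] If $z\in T$ has positive height, its opposite points are exactly
\[
 z+\frac{\bar y-z}{|\bar y-z|},\qquad \bar y\in\conv C(z).
\]
\item[(c)] A boundary point of $Q$ of negative height has an opposite point in $T$ of positive height.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(x,s),(x',s')\in T$ and $s\ge s'>0$, then
\[
 |x-x'|^2+(s-s')^2<F(x)+s^2=1.
\]
This proves (a).

Near a point $z$ of positive height, $Q$ is the sublevel set $\{\max_{y\in K}|\cdot-y|^2\le1\}$. Its normal cone at $z$ is therefore generated by the vectors $z-y$ with $y\in C(z)$. This gives (b).

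For (c), let $q\in\partial Q$ have height $-\sigma<0$. By the definition of $K^-$, some $z\in K^+$ satisfies $|q-z|=1$. Moving $z$ upward increases this distance, so $z\in T$. Suppose that $z$ has height zero, and choose $x_0\in K$ with $F(x_0)<1$. Since $F$ is convex, the point
\[
 \Bigl((1-\theta)z+\theta x_0,\ \sqrt{\theta(1-F(x_0))}\Bigr)
\]
lies in $K^+$ for $0\le\theta\le1$. Its squared distance from $q$ is
\[
 1+2\sigma\sqrt{\theta(1-F(x_0))}+O(\theta).
\]
This exceeds one for small $\theta>0$, a contradiction.
\end{proof}

The projection of $Q$ onto height zero has constant width one and contains $K$, so it equals $K$. By strict convexity, each interior point $x$ of $K$ has one point of $\partial Q$ strictly above it and one strictly below it. The rest of $\partial Q$ is $\partial K$, which has surface measure zero. For almost every $x\in K$ we can thus define:
\begin{itemize}
\item $y(x)\in K$, the opposite point of the upper boundary point over $x$, which is the farthest point of $K$ from $x$;
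\item $z(x)\in T$, the opposite point of the lower boundary point under $x$, which has positive height;
\item $\bar y(x)$, the point where the diameter from that lower point to $z(x)$ crosses height zero.
\end{itemize}
Under projection to $K$, the measure $\langle u,e\rangle\dd S$ becomes $\dd x$ on the upper boundary and $-\dd x$ on the lower boundary.

\subsection{A necessary condition}
\begin{proposition}\label{prop:vertical}
Suppose that $Q=\Ra K$ is a local minimizer. Let $\alpha:K\to\R$ be continuous, let $\ell:\R^d\to\R$ be affine, and put
\[
 \beta(z)=\min_{C(z)}\alpha\qquad(z\in T).
\]
Let $Y\subset T$ be a $\sigma$-compact set of points of positive height such that $\ell\le\alpha$ on $C(z)$ for every $z\in Y$. Then
\begin{equation}\label{eq:vertical}
 \int_K\alpha(y(x))\dd x\ge
 \int_{\{z(x)\in Y\}}\max\bigl\{\beta(z(x)),\ell(\bar y(x))\bigr\}\dd x
 +\int_{\{z(x)\notin Y\}}\beta(z(x))\dd x.
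\end{equation}
\end{proposition}

\begin{proof}
By exhaustion and dominated convergence we may assume that $Y$ is compact. The correspondence $z\mapsto C(z)$ has closed graph, so $\beta$ is lower semicontinuous on $T$. Choose continuous functions $\beta_j\uparrow\beta$ with $|\beta_j|\le\|\alpha\|_\infty$, and put $\chi_j(s)=(1-js)_+$.

Give every $z=(z',s)\in T$ the vertical velocity
\[
 g_j(z)e,\qquad g_j(z)=\chi_j(s)\alpha(z')+(1-\chi_j(s))\beta_j(z).
\]
Give every $z=(z',s)\in Y$, in addition, the velocity
\[
 \xi_z=\bigl(-s\nabla\ell,\ \ell(z')\bigr).
\]
For each point $y$ of height zero,
\begin{equation}\label{eq:rotation}
 \langle\xi_z,z-y\rangle=s\,\ell(y).
\end{equation}
These points and velocities form a compact set $\Gamma$, in which a point $y\in T$ of height zero has only the velocity $\alpha(y)e$.

We check \eqref{eq:admissible}. By Lemma~\ref{lem:diameters}(a), it suffices to consider a point $z\in T$ of height $s$ and a point $y\in C(z)$. For the vertical velocity of $z$, the inequality $\beta_j(z)\le\alpha(y)$ gives
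\[
 s\bigl(g_j(z)-\alpha(y)\bigr)\le2s\chi_j(s)\|\alpha\|_\infty\le\frac{2\|\alpha\|_\infty}j.
\]
For the velocity $\xi_z$, \eqref{eq:rotation} gives $s(\ell(y)-\alpha(y))\le0$. Thus \eqref{eq:admissible} holds with $\tau=2\|\alpha\|_\infty/j$.

Now apply Lemma~\ref{lem:test}. The upper boundary contributes $\int_K\alpha(y(x))\dd x$. At the lower boundary point under $x$, use $\xi_{z(x)}$ if $z(x)\in Y$ and $\ell(\bar y(x))>\beta(z(x))$, and use the vertical velocity otherwise. The normal $u$ there is a positive multiple of $\bar y(x)-z(x)$, so \eqref{eq:rotation} yields
\[
 \langle\xi_{z(x)},u\rangle=\ell(\bar y(x))\langle u,e\rangle.
\]
Finally, $g_j(z)\to\beta(z)$ at every point of positive height. Letting $j\to\infty$ proves \eqref{eq:vertical}.
\end{proof}

\subsection{The spindle and the semicircle}
Assume now the hypotheses of Theorem~\ref{thm:balance}, so that $d=k+1$. Put
\[
 \ell(\zeta,\eta)=\frac{\eta_1}b-c.
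\]

We first locate the points whose farthest point lies on the cap. The computation is the standard one for spindles, used also in \cite{Jiang}. Every $y=(\zeta_y,\eta_y)\in K$ is within distance one of $p_\pm$, so $|y|^2+|\zeta_y|\le3/4$. For $x=(\zeta,-\tau\omega)$ with $|\zeta|\le1/2$, $\tau\ge0$, and $|\omega|=1$, it follows that
\begin{equation}\label{eq:spindle}
 |x-y|^2=|x|^2+|y|^2-2\zeta\zeta_y+2\tau\langle\omega,\eta_y\rangle
 \le\zeta^2+(\tau+b)^2.
\end{equation}
If $\tau>0$, equality holds only for $y=b\omega$. If $\tau=0$ and $|\zeta|<1/2$, it holds exactly for $y\in K\cap\Sigma$.

Conversely, suppose $b\omega$ is a farthest point from $x=(\zeta,\eta)\in K$, and $\omega_1>c$. Then $\omega$ is a local minimum of $\omega'\mapsto\langle\eta,\omega'\rangle$ on the sphere. Hence $\eta=-\tau\omega$ with $\tau\ge0$. Also $|\zeta|\le1/2$, and $|x-b\omega|\le1$ gives $\tau\le t(\zeta)$.

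So, for $\omega_1>c$, the points of $K$ having $b\omega$ as a farthest point are exactly
\begin{equation}\label{eq:cell}
 (\zeta,-\tau\omega),\qquad|\zeta|\le\tfrac12,\quad0\le\tau\le t(\zeta),
\end{equation}
and the farthest point is unique when $\tau>0$. Polar coordinates in $\eta$ give
\begin{equation}\label{eq:Ugeom}
 \int_{\{y(x)\in\Sigma\}}\ell(y(x))_+\dd x=U.
\end{equation}

The case $\tau=0$ of \eqref{eq:spindle} shows that $T$ contains the open semicircle
\[
 Y=\Bigl\{\Bigl(\zeta,0,\sqrt{\tfrac14-\zeta^2}\Bigr):|\zeta|<\tfrac12\Bigr\},
\]
and that $C(z)=K\cap\Sigma$ for every $z\in Y$. The part of $\conv(K\cap\Sigma)$ on which $\ell\ge0$ is
\[
 \conv(b\Omega)=\{b\lambda\omega:\omega\in\Omega,\ c/\omega_1\le\lambda\le1\}.
\]
For $z\in Y$ and $\bar y=b\lambda\omega$ we have $|\bar y-z|^{-1}=\Lambda(\lambda)$. By Lemma~\ref{lem:diameters}(b), the corresponding opposite point of $z$ lies under
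\[
 x=\bigl((1-\Lambda)\zeta,\ r\omega\bigr),\qquad r=b\lambda\Lambda.
\]
Since $r'(\lambda)=b\Lambda^3/4>0$, this parametrization is injective for $\lambda<1$, and
\[
 \dd x=(\Lambda-1)r^{k-1}r'\dd\zeta\dd\lambda\dd\omega
 =\frac{b^k}4\lambda^{k-1}\Lambda^{k+2}(\Lambda-1)\dd\zeta\dd\lambda\dd\omega.
\]
The variable $\zeta$ ranges over an interval of length one. Therefore
\begin{equation}\label{eq:Dgeom}
 \int_{\{z(x)\in Y\}}\ell(\bar y(x))_+\dd x=D.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:balance}]
For $m\ge1$ put
\[
 \alpha_m(y)=\ell(y)_+\bigl(1-m\operatorname{dist}(y,\Sigma)\bigr)_+.
\]
These continuous functions decrease to $\ell_+\mathbf1_\Sigma$. By \eqref{eq:Ugeom}, $\int_K\alpha_m(y(x))\dd x\to U$.

Apply Proposition~\ref{prop:vertical} to $\alpha_m$, $\ell$, and the semicircle $Y$. Its hypothesis holds because $\alpha_m=\ell_+$ on $K\cap\Sigma$. Here $\beta\ge0$, so by \eqref{eq:Dgeom} the right side of \eqref{eq:vertical} is at least $D$. Letting $m\to\infty$ gives $U\ge D$.

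Suppose now that $K\cap\Sigma=b\Omega$. Then $\alpha_m=\ell$ on $K\cap\Sigma$, so the proposition also applies to $-\alpha_m$ and $-\ell$. Moreover $\ell(\bar y(x))\ge0$ whenever $z(x)\in Y$. We obtain
\[
 \int_K\alpha_m(y(x))\dd x\le D+\int_{\{z(x)\notin Y\}}\max_{C(z(x))}\alpha_m\dd x.
\]
By compactness of $C(z(x))$, the last integrand tends to zero unless $C(z(x))$ contains a point $b\omega$ with $\omega_1>c$. In that case $z(x)$ lies over a point of \eqref{eq:cell}. It has positive height and is not in $Y$, so $\tau>0$ and $C(z(x))$ is a single point. By Lemma~\ref{lem:diameters}(b), the only opposite point of $z(x)$ then has height zero. This contradicts the definition of $z(x)$.

Hence the last integral tends to zero, and $U\le D$.
\end{proof}

\section{The raised Meissner bodies}\label{sec:arith}
\subsection{A ridge in every dimension}
Either Meissner body contains a regular unit tetrahedron and retains three edges of the Reuleaux tetrahedron. Choose one retained edge, with endpoints $q_2,q_3$, and place the other two vertices at $p_\pm$. The chosen edge is then the short arc of $\Sigma$ from $q_2$ to $q_3$.

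\begin{lemma}\label{lem:ridge}
For $d\ge3$, the body $L_d$ contains the vertices $p_+,p_-,q_2,\ldots,q_d$ of a regular unit simplex, together with the spherical simplex
\[
 \Delta_d=\Sigma\cap\operatorname{cone}(q_2,\ldots,q_d).
\]
\end{lemma}

\begin{proof}
We use induction on $d$. Write $F=F_{L_d}$, and let
\[
 o=\frac{q_2+\cdots+q_d}{d+1}
\]
be the center of the simplex. By Jung's inequality, $L_d$ lies in a ball whose radius is the circumradius of the simplex. That ball must be the circumscribed ball of the simplex, so
\[
 F(o)=|o-p_+|^2=|o|^2+\tfrac14.
\]
Thus $q_{d+1}=(o,\sqrt{1-F(o)})$ lies in $L_{d+1}$ and is at distance one from all the earlier vertices.

The function $G(x)=F(x)-|x|^2$ is a maximum of affine functions, hence convex. It is at most $1/4$ at $o$ and on $\Delta_d$. A point of $\Delta_{d+1}$ has the form
\[
 (y',s)=\mu y_0+\nu q_{d+1},\qquad y_0\in\Delta_d,\quad\mu,\nu\ge0.
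\]
All three points have norm $b$, so $\mu+\nu\ge1$. Thus $y'=(\mu+\nu)v$ for some $v$ on the segment $[y_0,o]$. Since $|y'|\le b$, the point $y'$ lies between $v$ and $bv/|v|$, and the latter belongs to $\Delta_d$. Convexity gives $G(y')\le1/4$. Hence
\[
 F(y')+s^2\le\tfrac14+|y'|^2+s^2=1,
\]
and $(y',s)\in L_{d+1}$.
\end{proof}

Put $k=d-1$. The $k$ unit vectors $q_i/b$ have mutual inner product $1/3$. The angular inradius $\varrho$ of $\Delta_d$ is the angle between their sum and the sum of $k-1$ of them. Therefore
\begin{equation}\label{eq:inradius}
 \cos^2\varrho=\frac{(k-1)(k+2)}{k(k+1)}=1-\frac2{k(k+1)}.
\end{equation}

\subsection{Arithmetic and completion}
We record three elementary facts. First, $t(\zeta)=(\frac14-\zeta^2)/(\sqrt{1-\zeta^2}+b)$, so
\begin{equation}\label{eq:t}
 (1-b)(1-4\zeta^2)\le t(\zeta)\le\frac{1-4\zeta^2}{8b}\qquad(|\zeta|\le\tfrac12).
\end{equation}
Second, $-\Lambda'=6\lambda(1+3\lambda^2)^{-3/2}$ decreases from $2\sqrt2/3$ to $3/4$ on $[\sqrt{2/3},1]$. On that interval,
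\begin{equation}\label{eq:Lambda}
 \tfrac34(1-\lambda)\le\Lambda-1\le1-\lambda.
\end{equation}
Third, for $\omega\in\Omega$,
\begin{equation}\label{eq:cubic}
 \int_0^1(1-\lambda)(\lambda\omega_1-c)_+\dd\lambda=\frac{(\omega_1-c)^3}{6\omega_1^2}.
\end{equation}
Write $h=1-c$ and $I=\int_\Omega(\omega_1-c)\dd\omega$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Theorem~\ref{thm:balance} to $K=L_{n-1}$, with $k=n-2$ and the $\eta_1$-axis through the center of $\Delta_{n-1}$.

\emph{The case $n=4$.} Here $k=2$. The only points of the circle $\Sigma$ within distance one of both $q_2$ and $q_3$ are those of the arc $\Delta_3$. Hence $K\cap\Sigma=b\Omega$ with $c=\sqrt{2/3}$, and local minimality would force $U=D$.

For $c\le\lambda\le1$ we have $\Lambda^4\le16/9$. By \eqref{eq:Lambda} and \eqref{eq:cubic},
\[
 D\le\frac13\int_\Omega\frac{(\omega_1-c)^3}{6\omega_1^2}\dd\omega\le\frac{h^2}{12}\,I.
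\]
By \eqref{eq:t}, $U\ge\frac4{15}(1-b)^2I$. Since $h<0.184$ and $1-b>0.133$,
\begin{equation}\label{eq:four}
 \boxed{D<0.0029\,I<0.0047\,I<U.}
\end{equation}
So $L_4$ is not a local minimizer.

\emph{The case $n\ge7$.} Here $k\ge5$. Take
\[
 h=\frac1{k(k+1)}.
\]
Then $c^2\ge1-2h$, so $b\Omega\subset K$ by Lemma~\ref{lem:ridge} and \eqref{eq:inradius}. Local minimality would force $U\ge D$.

For $c\le\lambda\le1$ we have $\Lambda^2\ge1/\lambda$. Consequently
\[
 \lambda^{k-1}\Lambda^{k+2}\ge\lambda^{(k-4)/2}\ge\lambda^{k-4}\ge1-(k-4)h\ge\frac{17}{18}.
\]
The last step is $(k-8)(k-9)\ge0$, which holds for every integer $k$. With \eqref{eq:Lambda} and \eqref{eq:cubic}, this gives
\[
 D\ge\frac{17}{18}\cdot\frac{b^k}{32}\int_\Omega(\omega_1-c)^3\dd\omega.
\]
In the variable $v=1-\omega_1\in[0,h]$, spherical measure has density proportional to $[v(2-v)]^{(k-3)/2}$. The functions $(h-v)^2$ and $(2-v)^{(k-3)/2}$ both decrease. Chebyshev's integral inequality therefore yields
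\[
 \frac1I\int_\Omega(\omega_1-c)^3\dd\omega
 \ge\frac{\int_0^h(h-v)^3v^{(k-3)/2}\dd v}{\int_0^h(h-v)v^{(k-3)/2}\dd v}
 =\frac{24h^2}{(k+3)(k+5)}.
\]
On the other side, \eqref{eq:t} and $\int_0^1(1-x^2)^5\dd x=256/693$ give
\[
 U\le\frac{256}{693k}(8b)^{-k}I.
\]
Since $8b^2=6$, we arrive at
\begin{equation}\label{eq:seven}
 \boxed{\frac DU\ge\frac{3927}{2048}\cdot\frac{6^k}{k(k+1)^2(k+3)(k+5)}.}
\end{equation}
At $k=5$ the right side is $106029/102400>1$. Increasing $k$ by one multiplies it by at least $6(5/6)^5>1$. Thus $D>U$ for all $k\ge5$, and $L_n$ is not a local minimizer.
\end{proof}

\section{The volume of iterated raisings}\label{sec:rate}
For $x\in\R^N$ write $x=x_+-x_-$, where $x_\pm$ have nonnegative coordinates and disjoint supports. For $1/2\le\rho\le\sqrt3/2$ define the convex sets
\begin{align*}
 M_N(\rho)&=\{x\in\R^N:|x|^2+2\rho|x_-|\le1-\rho^2\},\\
 A(\rho)&=\{(v,w)\in\R_+^2:v^2+(w+\rho)^2\le1\}.
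\end{align*}
For $\rho=1/\sqrt2$, the first is the body of \cite{ABNPR}, scaled to width one. The next lemma is their volume computation, stated as a two-sided estimate with a parameter. Let $\kappa_N=\Vol(B^N)$.

\begin{lemma}\label{lem:M}
Uniformly in $\rho$,
\[
 \frac{\Vol M_N(\rho)}{\Vol(\frac12B^N)}
 =r_0^N\exp\Bigl(O\bigl(N|\rho-1/\sqrt2|+\log N\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
The set $\{|x_+|\le v,\ |x_-|\le w\}$ has volume
\[
 2^{-N}\sum_{j=0}^N\binom Nj\kappa_j\kappa_{N-j}v^jw^{N-j}.
\]
By Stirling's formula, $\kappa_j\kappa_{N-j}/\kappa_N=\binom Nj^{1/2}N^{O(1)}$. Comparing the sum with its largest term shows that this volume is
\[
 N^{O(1)}\,2^{-N}\kappa_N\,(v^{2/3}+w^{2/3})^{3N/2}.
\]
The body $M_N(\rho)$ contains such a set for each $(v,w)\in A(\rho)$. It is covered by at most $(N+1)^2$ such sets with $(v,w)\in(1+O(1/N))A(\rho)$. Finally, the radial function of $A(\rho)$ is positive and smooth in $\rho$ and the angle. So the maximum of $(v^{2/3}+w^{2/3})^{3/2}$ over $A(\rho)$ is $r_0\exp(O(|\rho-1/\sqrt2|))$, by \eqref{eq:r0}.
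\end{proof}

\subsection{Convergence to the Jung radius}
Let $(K_n)$ be as in Theorem~\ref{thm:rate}. Let $R_n$ be the circumradius of $K_n$ and $o_n$ its circumcenter. Jung's inequality gives $1/2\le R_n<1/\sqrt2$.

The point $o_n$ is a convex combination of points of $K_n$ at distance $R_n$ from it. These points, together with $(o_n,\sqrt{1-R_n^2})\in K_{n+1}$, lie on a sphere of radius $1/(2\sqrt{1-R_n^2})$. Its center lies over $o_n$ at height $(1-2R_n^2)/(2\sqrt{1-R_n^2})$, hence in their convex hull. Therefore
\[
 R_{n+1}^2\ge\frac1{4(1-R_n^2)}.
\]
This says that $(1/2-R_n^2)^{-1}$ increases by at least two at each step, so
\begin{equation}\label{eq:jung}
 0<\frac12-R_n^2\le\frac1{2(n-m)+4}.
\end{equation}

\subsection{Trapping the raised bodies}
Fix $J\ge m$. Place the origin at $o_J$, and put
\[
 \rho=R_J,\qquad\bar\rho=\sqrt{1-\rho^2}.
\]
For $n\ge J$, write points of $\R^n$ as $x=(x^0,x^1)\in\R^J\times\R^{n-J}$.

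\begin{lemma}\label{lem:trap}
For every $n>J$,
\[
 \{0\}\times M_{n-J}(\bar\rho)\subset K_n\subset B^J\times M_{n-J}(\rho).
\]
\end{lemma}

\begin{proof}
Write $0=\sum\lambda_iy_i$ as a convex combination of points $y_i\in K_J\subset K_n$ with $|y_i|=\rho$. For $x\in K_n$,
\begin{equation}\label{eq:ball}
 |x|^2+\rho^2=\sum\lambda_i|x-y_i|^2\le1.
\end{equation}

We show by induction on $n\ge J$ that $K_n$ contains the sector
\[
 P_n=\{y:y^0=0,\ y^1\in\R_+^{n-J},\ |y|\le\rho\}.
\]
For $n=J$ the sector is the origin. Given the claim for $n$, let $(y',s)\in P_{n+1}$, and put $G(x)=F_{K_n}(x)-|x|^2$. By \eqref{eq:ball}, $G(0)\le1-\rho^2$. If $y'\ne0$, then $\rho y'/|y'|\in K_n$, so the same bound holds at that point. Since $G$ is convex, $G(y')\le1-\rho^2$. Thus
\[
 F_{K_n}(y')+s^2\le1-\rho^2+|y'|^2+s^2\le1,
\]
and $(y',s)\in K_{n+1}$.

Every $x\in K_n$ now satisfies
\begin{equation}\label{eq:outer}
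 |x|^2+2\rho|x^1_-|\le\bar\rho^2.
\end{equation}
If $x^1_-=0$, this is \eqref{eq:ball}. Otherwise it says that $x$ is within distance one of $(0,\rho x^1_-/|x^1_-|)\in P_n$. This proves the second inclusion.

For the first, let $x=(0,x^1)$ satisfy $|x|^2+2\bar\rho|x^1_-|\le\rho^2$, and let $y\in K_n$. Then $|x^1_+|\le\rho$ and $|y^1_+|\le\bar\rho$. By \eqref{eq:outer},
\[
 |x-y|^2\le|x|^2+|y|^2+2\bar\rho|x^1_-|+2\rho|y^1_-|\le\rho^2+\bar\rho^2=1.
\]
Hence $F_{K_n}(x)\le1$, that is, $x\in K_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $n$ be large, and take $J=m+\lceil\sqrt{n/\log n}\,\rceil$. A body of width one contains the ball of radius $1-R$ about its circumcenter, where $R$ is its circumradius. So $\frac14B^J\subset K_J$. Lemma~\ref{lem:trap} and convexity give
\[
 \frac J{4n}B^J\times\Bigl(1-\frac Jn\Bigr)M_{n-J}(\bar\rho)
 \subset K_n\subset B^J\times M_{n-J}(\rho).
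\]
By \eqref{eq:jung}, both $\rho$ and $\bar\rho$ equal $1/\sqrt2+O(\sqrt{\log n/n})$. Also $\kappa_J\kappa_{n-J}/\kappa_n=\exp(O(J\log n))$. Applying Lemma~\ref{lem:M} to the two outer sets gives
\[
 \frac{\Vol(K_n)}{\Vol(\frac12B^n)}
 =r_0^{\,n}\exp\bigl(O(\sqrt{n\log n}+J\log n)\bigr),
\]
which is \eqref{eq:rate}.
\end{proof}

\begin{remark}[What remains open]
For $n=5,6$, the cap used above is too small to violate $U\ge D$, and the ridge is not itself a cap, so the equality part of Theorem~\ref{thm:balance} does not apply. Proposition~\ref{prop:vertical} allows many other displacements, which might settle these two cases. In dimension four, the proof shows that one gains by tilting a sharp Meissner edge out of its hyperplane, but it does not say where this descent ends. Whether some construction has an exponential rate below $r_0$ is not decided here.
\end{remark}

\end{document}
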